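# Valid Path Analysis for Binary and Categorical Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the effect of a treatment can be attributed to the paths of a directed acyclic graph by quantities that are computable from the data and vanish whenever no individual is affected along the path. For binary variables this is always possible. In every graph, without monotonicity or parametric assumptions, a product rule gives sharp lower bounds on the shares of the population helped and harmed along each path. One model attains all these bounds, so their differences add up to the total effect with no residual. The conclusion fails once three levels are allowed. For mediators with arbitrary numbers of levels, we give a necessary and sufficient graphical condition for a set of paths to have a nonzero regular measure with this null property. The condition is strictly weaker than the absence of a recanting witness. When it holds, zeroing the coefficients off the paths gives such a measure.

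## 1 Introduction

In a recursive linear system, the effect of a treatment $X$ on an outcome $Y$ is a sum over directed paths, and each path contributes the product of its coefficients (Wright, 1934). The terms can be computed from the data, a path that transmits nothing contributes zero, and nothing is left over. How much of this survives for discrete variables is an old question (Winship and Mare, 1983).

Raggi, Stanghellini and Doretti (2021) consider recursive logistic regressions and define the effect of a set of paths by zeroing the other coefficients. These effects leave a residual, and with several mediators their causal meaning is established only in special cases. The counterfactual approach has the opposite difficulty. Natural path-specific effects (Pearl, 2001) are averages of individual effects and can be made to add up (Daniel et al., 2015). However, they are not identified in the presence of a recanting witness (Avin, Shpitser and Pearl, 2005; Shpitser, 2013).

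Identified substitutes have been built from random draws of the mediators (VanderWeele, Vansteelandt and Robins, 2014; Díaz, 2024; Vo et al., 2024). Miles (2023) proposed two criteria for such measures. The *sharp null criterion* asks that the measure be zero when no individual is affected. The *monotonicity criterion* asks that it respect a sign shared by all individual effects. He showed that the randomized interventional indirect effect fails both. The more recent recanting-twin effects leave a remainder and can have the wrong sign (Le et al., 2026), even with binary variables (Levis and Bonvini, 2026).

We here study what can be achieved in an arbitrary graph, and obtain two answers.

For binary variables, Wright's programme can be carried out in full. We find the exact identified set for the shares of the population helped and harmed along a path (Theorem 1). It yields an identified decomposition with no residual, each term of which meets both criteria, however many recanting witnesses there are (Corollary 1). The data also determine a smallest set of active paths (Theorem 2). With three levels, no such decomposition need exist (Proposition 1).

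For mediators with arbitrary numbers of levels, we characterize the sets of paths that have a nonzero regular measure satisfying the sharp null criterion (Theorem 3). The obstacle is a special kind of recanting witness, which we call internal. The theorem also shows that the zeroing method of Raggi et al. is complete: if it fails the criterion, so does every nonzero regular estimand.

Section 2 gives the definitions and a guiding example. Section 3 treats binary mediators and Section 4 mediators with more levels. Section 5 relates the results to other causal effects, and Section 6 concludes. The longer derivations are in the appendices.

## 2 Effects along the paths of a recursive system

Consider a directed acyclic graph whose vertices are a binary treatment $X$ with no parents, a binary outcome $Y$ with no children, and mediators $W_k,\dots,W_1$. All paths are directed, and each mediator lies on a path from $X$ to $Y$. Each mediator has finitely many levels, one of which is the reference level $0$. Baseline covariates can be handled by conditioning on them.

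A *system* $K$ lists the conditional probabilities $K_v(a\mid z)$ of each vertex $v\neq X$ given its parents, with $0<K_Y(1\mid z)<1$. It is *positive* if no entry is zero. A positive system is a recursive system of binary or multinomial logistic regressions, with all interactions allowed, and is determined by the distribution of the data. An *estimand* is a real function of $K$.

A *structural model* for $K$ consists of independent random functions $f_v$ with $P\{f_v(z)=a\}=K_v(a\mid z)$. This is the usual structural equation model with independent errors. The system does not determine the joint law of the values $f_v(z)$ for different $z$. A *unit* is a realization $f=(f_v)$ of positive probability. By independence, the components of a unit can be chosen separately.

Let $\mathcal P_v$ be the set of paths from $X$ to $v$, and let $\mathcal P=\mathcal P_Y$. For a unit $f$ and $S\subseteq\mathcal P_v$, define
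$$
v(S)=f_v\big(u(S_u):u\in\mathrm{pa}(v)\big),\tag{1}
$$
where $S_u$ contains the paths in $\mathcal P_u$ whose extension by $u\to v$ is in $S$. The recursion starts with $X(S)=1$ if $S$ contains the trivial path and $X(\emptyset)=0$. Thus $Y(S)$ is the outcome when the treatment is switched on along the paths in $S$ only.

**Total Effect** On the log odds scale, $\mathrm{TE}=\operatorname{logit}P(Y=1\mid X=1)-\operatorname{logit}P(Y=1\mid X=0)$. The corresponding difference of probabilities is $\mathrm{TPE}$.

**Path-Specific Effect** Let $B\subseteq\mathcal P$ be nonempty, and call any $S\subseteq\mathcal P\setminus B$ a *context*. The individual effect along $B$ in context $S$ is $Y(S\cup B)-Y(S)$. Its mean is the *natural effect*. The set $B$ is *silent* if this individual effect is zero for all units and contexts, and *active* otherwise. We write $\pi$ for the set $\{\pi\}$.

**Valid Estimand** An estimand $\theta$ is *valid* for $B$ if $\theta(K)=0$ for every positive $K$ that has a structural model in which $B$ is silent. This is a mild form of the sharp null criterion. A form that inspects fewer contexts is more demanding, so our negative results cover it too. The estimands of Corollary 1 and Theorem 3 meet the criterion with a single context.

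**Zeroing Effect** The zeroing effect $Z_B$ is the total effect after every arrow lying on no path of $B$ is made to transmit $0$. With dummy coding, this sets to zero all coefficients attached to those arrows, interactions included. The direct, indirect and path-specific indirect effects of Raggi et al. are of this form.

As a guiding example we take the binary system of Levis and Bonvini (2026, Section 2.4):
$$
P(W_2=1\mid x)=0.3+0.4x,\qquad P(W_1=1\mid w_2)=0.1+0.8w_2,
$$
$$
P(Y=1\mid w_2,w_1)=0.1+0.8w_2+0.2w_1-w_2w_1 .
$$
Its paths are $\pi_1:X\to W_2\to W_1\to Y$ and $\pi_2:X\to W_2\to Y$, and $\mathrm{TPE}=0.024$. The natural effects of $\pi_1$ in context $\emptyset$ and of $\pi_2$ in context $\pi_1$ are $0.064+0.8d$ and $-0.040-0.8d$. Here $d\in[0,0.3]$ is the unidentified share of units whose $W_2$ is lowered by the treatment. The recanting-twin effects are $-0.032$ and $0.056$, so both have the wrong sign whatever $d$ is.

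## 3 Effect decomposition with binary mediators

In this section all mediators are binary and $K$ is positive. Put $p_v(z)=K_v(1\mid z)$. The *threshold model* is
$$
f_v(z)=1\{U_v\le p_v(z)\},
$$
with independent uniform variables $U_v$. It is the latent variable reading of logistic regression. We never assume that it is the true model.

### 3.1 A product rule

Fix a path $\pi=(v_0,\dots,v_m)$ from $X$ to $Y$. A context $S$ is *simple* if whether a path belongs to $S$ depends only on the arrow by which it first leaves $\pi$. That arrow is *on* if such paths are in $S$, and *off* otherwise. The contexts $\emptyset$ and $\mathcal P\setminus\pi$ are simple.

A *configuration* assigns a value $z_u$ to each mediator $u$ off $\pi$ and a value $a_r$ to each $v_r$, with $a_0=1$. It describes the event that switching $\pi$ on leaves each $u$ at $z_u$ and moves each $v_r$ from $1-a_r$ to $a_r$.

The *side input* $c_u$ of a vertex $u$ has one entry for each parent, omitting the predecessor on $\pi$ when $u$ is on $\pi$. A parent $w$ off $\pi$ contributes $z_w$. A parent $v_r$ contributes $a_r$ if $v_r\to u$ is on, and $1-a_r$ if it is off. We abbreviate $c_{v_r}$ to $c_r$.

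Write $p_r(x,c)$ for $P(v_r=1)$ given $v_{r-1}=x$ and side input $c$, and put
$$
\Delta_r(c)=p_r(1,c)-p_r(0,c),\qquad D_r(c)=\min_{x=0,1}\min\{p_r(x,c),\,1-p_r(x,c)\}.
$$
For an array $d=(d_r(c))$, define
$$
Q^{\pm}(d)=\sum\ \prod_{u\notin\pi}K_u(z_u\mid c_u)\ \prod_{r=1}^m\Big\{d_r(c_r)+\big[(-1)^{a_{r-1}+a_r}\Delta_r(c_r)\big]_+\Big\}.\tag{2}
$$
The sum runs over configurations with $a_m=1$ for $Q^+$, and with $a_m=0$ for $Q^-$.

**Theorem 1.** *Let $S$ be simple for $\pi$, and let $\delta=Y(S\cup\pi)-Y(S)$.*

*(a) As the structural model for $K$ varies, $\big(P(\delta=1),P(\delta=-1)\big)$ takes exactly the values $\big(Q^+(d),Q^-(d)\big)$ with $0\le d\le D$.*

*(b) The bounds $Q^\pm(0)\le P(\delta=\pm1)\le Q^\pm(D)$ are sharp. The threshold model attains the lower bounds for all paths and all simple contexts at once.*

*(c) The sharp bounds on the natural effect $E\delta$ are the extreme values of $Q^+(d)-Q^-(d)$ over arrays with $d_r(c)\in\{0,D_r(c)\}$.*

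*Proof.* Let $\sigma_r$ be the initial segment of $\pi$ ending at $v_r$. Any other path starting at $X$ has already left $\pi$, so its continuations to $Y$ are all in $S$ or all outside $S$.

Now evaluate $Y(S)$ and $Y(S\cup\pi)$ by (1). A mediator off $\pi$ is always evaluated at the same set of paths, so it takes one value. The vertex $v_r$ is evaluated at two sets, which differ only by $\sigma_r$. Call its values $v_r^-$ without $\sigma_r$ and $v_r^+$ with it. An arrow leaving $\pi$ at $v_r$ carries $v_r^+$ if it is on and $v_r^-$ if it is off. Hence
$$
v_0^-=0,\qquad v_0^+=1,\qquad v_r^\pm=f_{v_r}(v_{r-1}^\pm,c),
$$
with the same side input $c$ for both signs, and $\delta=v_m^+-v_m^-$.

If $v_r^-=v_r^+$ for some $r$, the equality persists up to $Y$. Therefore $\delta\ne0$ exactly when one of the configurations occurs, and then $\delta=2a_m-1$. Different configurations are disjoint events.

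A configuration imposes one condition on each of the independent functions $f_v$. Off $\pi$, the condition is $f_u(c_u)=z_u$. At $v_r$, it says that the pair $\big(f_{v_r}(0,c_r),f_{v_r}(1,c_r)\big)$ equals $(0,1)$ if $a_{r-1}=a_r$, and $(1,0)$ otherwise.

For each side input $c$, the probabilities of these two pairs differ by $\Delta_r(c)$. If $d_r(c)$ is the smaller of them, they equal $d_r(c)+[\Delta_r(c)]_+$ and $d_r(c)+[-\Delta_r(c)]_+$. This gives (2). The given margins allow exactly $0\le d_r(c)\le D_r(c)$. Every such array occurs, since the pairs may be drawn independently for different $c$. This proves (a).

The functions $Q^\pm$ are nondecreasing in each entry of $d$. In the threshold model one of the two pairs is impossible, for every arrow and every side input, so $d=0$. This proves (b). Part (c) holds because $Q^+-Q^-$ is affine in each entry. ∎

Appendix A computes the bounds in (c) by a recursion when the graph is complete.

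At $d=0$, the values $z$ and the signs of the $\Delta_r$ determine the only sequence $(a_r)$ that can contribute. Hence
$$
Q^+(0)-Q^-(0)=\sum_z\ \prod_{u\notin\pi}K_u(z_u\mid c_u)\ \prod_{r=1}^m\Delta_r(c_r).
$$
This is Wright's product of coefficients, averaged over the mediators off the path.

To decompose the total effect, order the arrows leaving each vertex in any way. This orders the paths lexicographically as $\pi_1,\dots,\pi_N$. Put $S_0=\emptyset$ and $S_i=\{\pi_1,\dots,\pi_i\}$. Two paths are compared at the first arrow where they differ, so $S_{i-1}$ is simple for $\pi_i$. Let $L_i^\pm$ be the corresponding lower bounds $Q^\pm(0)$, and put
$$
q_i=P(Y=1\mid X=0)+\sum_{j\le i}(L_j^+-L_j^-),\qquad \theta_i=\operatorname{logit}q_i-\operatorname{logit}q_{i-1}.
$$

**Corollary 1.** *In every graph and every positive binary system,*
$$
\mathrm{TPE}=\sum_{i=1}^N(L_i^+-L_i^-),\qquad \mathrm{TE}=\sum_{i=1}^N\theta_i .
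$$
*If $\theta_i>0$, then in every structural model a share of at least $L_i^+>0$ of the population has $Y(S_i)-Y(S_{i-1})=1$. The symmetric statement holds if $\theta_i<0$. In particular, each $\theta_i$ is valid for $\pi_i$ and satisfies the monotonicity criterion.*

*Proof.* In the threshold model, Theorem 1(b) gives $L_i^+-L_i^-=E\{Y(S_i)-Y(S_{i-1})\}$. So $q_i=P\{Y(S_i)=1\}$ in that model, $0<q_i<1$, and both sums telescope. The sign of $\theta_i$ is that of $L_i^+-L_i^-$. The remaining claims follow from the lower bounds, which hold in every model. ∎

The term $L_i^+-L_i^-$ always lies within the sharp bounds for the natural effect. It therefore has the right sign whenever that sign is identified.

When every $L_i^-$ is zero, the decomposition is also forced, given the order. Any split of TPE that never credits a path with more than the share it helps has terms at most $L_i^+$, and these already sum to TPE.

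In the guiding example, $(L_1^+,L_1^-)=(0.064,0)$ and $(L_2^+,L_2^-)=(0.032,0.072)$. The two effects are $0.064$ and $-0.040$. They have the correct signs and add up to $0.024$.

### 3.2 The smallest set of active paths

The threshold model remains minimal when all contexts are allowed.

**Theorem 2.** *Suppose that in the threshold model some unit has effect $e\in\{1,-1\}$ along $\pi$ in some context. Then the same is true in every structural model for $K$. Hence the data are compatible with each of a given collection of paths being silent if and only if each is silent in the threshold model.*

*Proof.* For a unit $f$, let $A_v(f)=\{v(S):S\subseteq\mathcal P_v\}$. The sets $S_u$ in (1) can be chosen independently of one another. So $A_X=\{0,1\}$ and $A_v=f_v\big(\prod_{u\in\mathrm{pa}(v)}A_u\big)$.

Switching $\pi$ changes only the input that $v_r$ receives from $v_{r-1}$. By induction along $\pi$, the unit has effect $e$ in some context if and only if there are side inputs $c_r$, with entries in the sets $A_u(f)$, such that
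$$
\prod_{r=1}^m\{f_{v_r}(1,c_r)-f_{v_r}(0,c_r)\}=e.\tag{3}
$$

Let $f$ be a threshold unit satisfying (3), and take any other model. If $f_v(z)=0$ and $f_v(z')=1$, then $p_v(z)<p_v(z')$. The other model therefore has a function $f_v'$ of positive probability with $f_v'(z)=0$ and $f_v'(z')=1$. We use this to choose a unit $f'$, in topological order, with $A_v(f)\subseteq A_v(f')$ for all $v$.

- For $v=v_r$, match $f_v$ at the inputs $(0,c_r)$ and $(1,c_r)$. Then $A_v(f')=\{0,1\}$.
- For $v$ off $\pi$ with $A_v(f)=\{0,1\}$, match $f_v$ at two attainable inputs where it differs.
- Otherwise, match $f_v$ at one attainable input, which positivity allows.

Then $f'$ satisfies (3) with the same $c_r$. ∎

Condition (3) also justifies the path-specific indirect effects of Raggi et al. for binary variables. If $Z_\pi\ne0$, then every $\Delta_r(0)\neq0$, because the zeroed system is a chain with risk difference $\prod_r\Delta_r(0)$. In any model, choose a unit with $f_{v_r}(1,0)\ne f_{v_r}(0,0)$ for all $r$, and with $u(\emptyset)=0$ for all $u$ off $\pi$. This unit satisfies (3) with $c_r=0$, so $\pi$ is active.

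## 4 Extension to mediators with more levels

### 4.1 Three levels

The binary assumption in Section 3 cannot be relaxed even to three levels.

**Proposition 1.** *There is a positive system, with two three-level mediators and one binary mediator, such that $\mathrm{TE}\neq0$ although each path is silent in some structural model. Hence valid estimands for its paths cannot sum to the total effect.*

*Proof.* Let $W_3$ and $W_2$ have levels $0,1,2$. The paths are
$$
\pi_1:X\to W_3\to W_2\to Y,\qquad \pi_2:X\to W_3\to W_1\to Y,
$$
$$
\pi_3:X\to W_3\to W_2\to W_1\to Y .
$$
Let $j(w_3,w_2)$ be the indicator of $\{(0,1),(0,2),(2,2)\}$. With independent Bernoulli$(1/4)$ noises $N_1,N_2$ and addition modulo 2, set
$$
W_1=j(W_3,W_2)+N_1,\qquad Y=W_1\,1\{W_2\ne1\}+N_2 .
$$
Write $f_{W_3}$ and $f_{W_2}$ as lists of their values, and draw each uniformly from the following sets.

| Model | $f_{W_3}$ | $f_{W_2}$ |
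|---|---|---|
| I | 00, 11, 22, 02 | 000, 002, 111, 121, 222 |
| II | 00, 01, 12, 22 | 000, 001, 111, 122, 222 |

Both models give the same positive system. The treatment moves probability $1/4$ from $W_3=0$ to $W_3=2$. Since $P(Y=1\mid W_3=2)-P(Y=1\mid W_3=0)=1/20$, we have $\mathrm{TPE}=1/80$.

In model I, $W_3$ can change only from 0 to 2, and this can change $W_2$ only from 0 to 2. The indicator $1\{W_2\ne1\}$ is unaffected, so $\pi_1$ is silent. Moreover, $j(0,w_2)\ne j(2,w_2)$ only for $w_2=1$. In that case $W_2=1$ under both treatments and $Y$ ignores $W_1$. So $\pi_2$ is silent.

In model II, $W_2$ can change in two ways. It may go from 1 to 2 while $W_3$ goes from 0 to 1, or from 0 to 1 while $W_3$ goes from 1 to 2. We have $j(0,1)=j(0,2)$, $j(1,\cdot)=0$ and $j(2,0)=j(2,1)$. So neither change reaches $W_1$, and $\pi_3$ is silent. ∎

### 4.2 Arbitrary numbers of levels

We now drop additivity and ask which sets of paths can be measured at all. Estimands are to be defined for all finite numbers of levels, as those in the literature are.

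**Regular Estimand** We say that $K$ *reduces* to $K'$ if the following holds. For each mediator $v$ there are a set $R_v$ of levels containing $0$ and a map $\varphi_v$ from $R_v$ onto the levels of $v$ in $K'$, with $\varphi_v(0)=0$. For $X$ and $Y$ the maps are the identity. For every $v\ne X$, every $a$, and every $z$ with entries in the sets $R_u$,
$$
K_v\big(\varphi_v^{-1}(a)\mid z\big)=K_v'\big(a\mid\varphi(z)\big).
$$
A reduction thus discards levels that never occur and detail that is irrelevant to the variables retained. An estimand $\theta$ is *regular* if:

- **(R1)** for any two systems with the same levels, $t\mapsto\theta((1-t)K+tK')$ is continuous on $[0,1]$ and real analytic on $(0,1)$;
- **(R2)** $\theta(K)=\theta(K')$ whenever $K$ reduces to $K'$.

**Rewiring Experiment** A rewiring experiment is a fixed finite sequence of draws, each with fresh randomness. A draw produces a value of some $v\neq X$ from $K_v(\cdot\mid z)$. Each entry of $z$ is a specified treatment level, a reference level, or the result of a specified earlier draw of that parent. The *outcome* of the experiment is the list of draws of $Y$.

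The law of the outcome is positive, polynomial in $K$, and unchanged by reduction. Any analytic function of it is therefore regular. This covers zeroing effects, identified natural effects, randomized interventional effects and recanting twins, on the probability or log odds scale.

**Internal Witness** Let $V_B$ be the set of vertices on the paths of $B$. A mediator $v$ is a *recanting witness* for $B$ if there are paths $\sigma$ from $X$ to $v$, and $\rho_1,\rho_2$ from $v$ to $Y$, with $\sigma\rho_1\in B$ and $\sigma\rho_2\notin B$. We call it *internal* if $\rho_2$ can be chosen with all its vertices in $V_B$.

**Theorem 3.** *For every graph and every nonempty $B\subseteq\mathcal P$, the following are equivalent.*

*(a) $B$ has no internal witness.*

*(b) The zeroing effect $Z_B$ is valid for $B$.*

*(c) Some regular estimand is valid for $B$ and not identically zero.*

*(d) Some test based on the outcome of a rewiring experiment has, at some system, power greater than its size. The null hypothesis consists of the positive systems with a structural model in which $B$ is silent.*

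*When these hold, $Z_B\ge0$ for every positive system having a model in which $Y(B)\ge Y(\emptyset)$ for all units, and likewise with both inequalities reversed.*

The proof is in Appendices B and C.

Condition (R1) cannot simply be dropped. The point of the sharp bounds nearest to zero is always valid, though in general it is not analytic. On the other hand, the negative part does not depend on demanding validity near violations of positivity. The proof for (c) needs validity only at systems whose mediator tables are arbitrarily close to uniform.

**Some cases of interest**

**Case *i*)** Let $B$ be a single path. A *shortcut* is an arrow from a mediator on the path to a later vertex of the path other than its successor. The path has a nonzero regular valid measure if and only if it has no shortcut. Arrows from $X$, and detours through other mediators, do no harm. In the complete graph, exactly $k$ of the $2^k-1$ indirect paths qualify. With binary mediators, Corollary 1 measures all of them.

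**Case *ii*)** Let $B$ contain all paths avoiding a given set of mediators. Every path inside $V_B$ belongs to $B$, so there is no internal witness. Here $Z_B$ is a controlled direct effect, and we recover its use for testing the absence of direct effects (Robins, 1986).

**Case *iii*)** Let $B$ contain all paths through a mediator $W$. There is an internal witness exactly when an arrow leads from a mediator that is a proper ancestor of $W$ to a proper descendant of $W$. In the graph with arrows $X\to L\to W\to Y$ and $L\to M\to Y$, the natural effect through $W$ is not identified, yet $Z_B$ is valid. If $M$ is omitted, so that $L\to Y$, no nonzero regular measure is valid. Recording an intermediate variable can thus restore a valid measure without restoring identification of the natural effect.

## 5 Links with other causal effects

For a single arrow, Theorem 1(b) gives the experimental bounds of Tian and Pearl (2000). Dawid, Humphreys and Musio (2024) derive closely related bounds for chains of binary variables, and Danks and Glymour (2001) give product rules for binary associations.

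With one binary witness, Tchetgen Tchetgen and VanderWeele (2014) identify natural effects by assuming monotonicity, which amounts to $d=0$. Corollary 1 shows that this formula extends to every graph and keeps an individual-level meaning when the assumption is false.

Miles et al. (2017) and Levis and Bonvini (2026) obtain sharp bounds for one witness, possibly a vector, followed by one mediator. Theorem 1(c) is restricted to binary variables but allows any number of successive witnesses.

The recanting witness criterion decides whether one particular estimand is identified. Theorem 3 quantifies over all regular estimands. In particular, it applies to the recanting-twin effect of the path $X\to W_2\to W_1\to Y$ when $W_2\to Y$ is present. That effect vanishes under a more restrictive null, in which the input off the path is also set to each of its levels. By Case *i*), it is not valid in the present sense when the levels are unrestricted.

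The argument for part (d) hides the mechanism in fine detail of the mediators, an idea familiar from the hardness of conditional independence testing (Shah and Peters, 2020).

## 6 Conclusions

For binary variables, the total effect splits exactly into identified path effects. Each is the smallest possible share of the population helped along the path minus the smallest possible share harmed. This is a property of two levels and fails with three. For arbitrary numbers of levels, a set of paths has a nonzero regular valid measure exactly when it has no internal witness, and zeroing coefficients then provides one.

Several limits remain. We have assumed that there are no unmeasured confounders. The decomposition depends on an ordering of the arrows, as natural decompositions do. Its guarantee holds path by path and does not cover several paths that cancel within each unit. Finally, Theorem 3 lets the numbers of levels vary, and we have not classified the graphs that admit a valid decomposition for prescribed numbers of levels.

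## Appendix A: computing the bounds in a complete graph

Suppose that every vertex has all earlier vertices as parents. Let $z^r$ collect the values of the mediators between $v_{r-1}$ and $v_r$, and let $H_r=(z^1,\dots,z^{r-1},a_0,\dots,a_{r-2})$. The side input $c_r$ corresponds one-to-one to $(H_r,z^r)$.

Let $G_r(a)$ be the product of the factors $K_u$ in (2) belonging to $z^r$ when $a_{r-1}=a$. For a pair of weights $w=(w_0,w_1)$, set $\Phi_{m+1}(H_{m+1};w)=w_1-w_0$ and
$$
\Phi_r(H_r;w)=\sum_{z^r}\ \max_{d\in\{0,D_r(c_r)\}}\ \sum_{a=0,1}\Phi_{r+1}\big((H_r,z^r,a);\,w^{a,d}\big),
$$
where
$$
w^{a,d}_{a'}=w_a\,G_r(a)\big\{d+[(-1)^{a+a'}\Delta_r(c_r)]_+\big\}.
$$

For $s>r$, the side input $c_s$ determines $(H_r,z^r,a_{r-1})$. Different terms of the sums therefore involve disjoint sets of later parameters and can be maximized separately. By Theorem 1(c), the sharp upper bound is $\Phi_1(\emptyset;(0,1))$. Replacing max by min gives the lower bound. The recursion has at most $4^{k+1}$ terminal calls, which is at most quadratic in the size of the contingency table.

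## Appendix B: sufficiency in Theorem 3

Assume (a), and let $E_B$ be the set of first arrows of paths in $B$. A path inside $V_B$ belongs to $B$ exactly when its first arrow is in $E_B$, since otherwise its first mediator would be an internal witness.

Every arrow between two vertices of $V_B\setminus\{X\}$ lies on such a path. To see this, precede the arrow by an initial part of a path in $B$ and follow it by a final part of one. Hence, in the zeroed system with treatment $x$, a vertex $v\in V_B\setminus\{X\}$ receives:

- the values of its parents in $V_B\setminus\{X\}$;
- $x$ from $X$, if $X\to v$ is in $E_B$;
- $0$ from all other parents.

Fix a structural model for a positive $K$ and a unit $f$. Let $y_v^x$ be the values that $f$ generates in the zeroed system. Then $Z_B=\operatorname{logit}Ey_Y^1-\operatorname{logit}Ey_Y^0$.

Form a unit $f'$ by keeping $f_v$ on $V_B$ and choosing the other functions, in topological order, so that $u(\emptyset)=0$ for $u\notin V_B$. Positivity allows this. For $f'$ we have $v(\emptyset)=y_v^0$ on $V_B\setminus\{X\}$.

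For a path $\rho$ from $v$ to $Y$, put $B/\rho=\{\sigma:\sigma\rho\in B\}$. We claim that $f'$ gives $v(B/\rho)=y_v^1$ whenever $v\ne X$ and $\rho$ lies inside $V_B$. Use (1) and induction in topological order. A parent outside $V_B$ is evaluated at $\emptyset$ and gives $0$. A parent $u\in V_B\setminus\{X\}$ gives $y_u^1$. The parent $X$ gives $1$ exactly when $X\to v$ is in $E_B$. This proves the claim.

Taking $v=Y$, the contrast $y_Y^1-y_Y^0$ of $f$ equals the individual effect $Y(B)-Y(\emptyset)$ of $f'$. This proves (b) and the final statement of the theorem.

Next assume (b). The estimand $Z_B$ is regular. It is nonzero when each vertex on one path of $B$ is a noisy binary copy of its predecessor, so (c) holds. For (d), run the zeroed system once for each $x$, obtaining $Y_0$ and $Y_1$, and reject with probability $(1+Y_1-Y_0)/2$. The size is $1/2$, and the power exceeds $1/2$ when $Z_B>0$.

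## Appendix C: necessity in Theorem 3

Suppose that $B$ has an internal witness, and fix any system $K$. We show that every regular valid $\theta$ has $\theta(K)=0$, and that no test has power above its size at $K$. All arithmetic on bits is modulo 2.

**Step 1: three paths.** Let $v$ be the last internal witness in a topological order. Choose $\pi_1=\sigma\rho_1\in B$ and $\pi_2=\sigma\rho_2\notin B$, with $\rho_2$ inside $V_B$. Let $u_i$ be the successor of $v$ on $\rho_i$.

There is a path $\pi_3\in B$ that coincides with $\pi_2$ from $u_2$ onwards. If $u_2=Y$, any path of $B$ will do. Otherwise, follow a path of $B$ up to $u_2$ and continue along $\rho_2$. The result is in $B$, since $u_2$ is not an internal witness.

**Step 2: recording the history.** For each mediator $u$, code the functions from its parents' levels to its own levels by bit strings $\xi_u$ of a fixed length. Every string is to code some function, and the zero string codes the constant $0$. Draw $\xi_u$ so that the coded function has the margins $K_u$.

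Define a system $K^*$ in which $u$ outputs the *record*
$$
T_u=\big(\xi_u,(T_w)_{w\in\mathrm{pa}(u)}\big),\qquad T_X=X .
$$
Its levels are all bit vectors of that length, with the zero vector as reference level. A record is decoded by applying the coded function to the decoded records it contains.

Let $T$ be the list of records received by $Y$. Set $P(Y=1\mid T)=g(T)$, where $g(T)$ is $K_Y(1\mid\cdot)$ at the decoded values. Decoding reduces $K^*$ to $K$.

The vector $T$ contains one treatment bit $x_\pi$ for each $\pi\in\mathcal P$. It also contains one copy of $T_v$ for each path from $v$ to $Y$. Write $x_i=x_{\pi_i}$. Let $\mathbf 1_B$ be the vector with ones exactly in the positions $x_\pi$, $\pi\in B$.

**Step 3: labelled systems.** Let $\Lambda$ be the set of bit strings of some fixed length, and let $\mu$ be a law on $\Lambda$. Let $F(\lambda_1,x_1;\lambda_2,x_2)$ be a binary function such that
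$$
F(\lambda,0;\lambda,x)=F(\lambda,1;\lambda,x)\quad\text{for all }\lambda,x.\tag{4}
$$

Define $K^F$ by letting $v$ add an independent label $\lambda\sim\mu$ to its record. Let $\lambda_i$ be the label in the copy of $T_v$ that reaches $Y$ along $\rho_i$. That copy also contains $x_i$. With $g$ ignoring labels, set
$$
P(Y=1\mid T)=g\big(T+\{x_1+F(\lambda_1,x_1;\lambda_2,x_2)\}\mathbf 1_B\big).\tag{5}
$$

**Lemma 1.** *There is a segment of systems $\tilde K_\varepsilon$, $0\le\varepsilon\le1$, such that $\tilde K_0$ reduces to $K^F$. For $\varepsilon>0$, $\tilde K_\varepsilon$ is positive and has a structural model in which $B$ is silent.*

*Proof.* Let $e_\lambda$ be the unit vector with index $\lambda$ in $\{0,1\}^\Lambda$. Each $u_i$ appends to its record a *tag* $x\,e_\lambda$, where $\lambda$ is the label it receives directly from $v$. For $u_1$, the bit $x$ is the treatment bit it receives along $\pi_1$. For $u_2$, it is the one received along $\pi_3$. Tags are passed on with the records, and the levels are again all bit vectors of the appropriate length.

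Let $\tau_i$ be the copy of the tag of $u_i$ that reaches $Y$ along $\rho_i$. If $u_i=Y$, then $Y$ computes $\tau_i$ from its input. Let $\hat x$ be coordinate $\lambda_1$ of $\tau_1+\tau_2$. Writing $T$ for the input with all tags deleted, set
$$
P(Y=1\mid\text{input})=g\big(T+\{x_1+F(\lambda_1,\hat x;\lambda_2,x_2)\}\mathbf 1_B\big).\tag{6}
$$
This defines $\tilde K_0$.

Call a record *well formed* if every tag in it agrees with the bit and label from which it should have been computed. The zero record is well formed, and well-formed inputs produce well-formed outputs. On such inputs $\tau_1=x_1e_{\lambda_1}$. Also $\tau_2=x_3e_{\lambda_2}$, because $\pi_3$ follows $\pi_2$ from $u_2$ onwards.

If $\lambda_1\ne\lambda_2$, it follows that $\hat x=x_1$. If $\lambda_1=\lambda_2$, the value of $\hat x$ is irrelevant by (4). So (6) equals (5) on well-formed inputs. Deleting tags from well-formed records therefore reduces $\tilde K_0$ to $K^F$.

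Obtain $\tilde K_\varepsilon$ by mixing every mediator table with the uniform table, with weight $\varepsilon$. This is a segment, positive for $\varepsilon>0$. It has the following structural model. Each mediator $u$ draws $\xi_u$, its label if $u=v$, and a noise vector, once per unit. The noise is zero with probability $1-\varepsilon$ and uniform otherwise. The mediator outputs its record plus the noise. The outcome is obtained by comparing (6) with a uniform variable.

Fix a unit, and let $\lambda^*$ be the label output by $v$, noise included. It does not depend on the input of $v$, so $u_1$ and $u_2$ receive the same label. In the evaluation of $Y(S)$,
$$
x_\pi=1\{\pi\in S\}+\text{const},
$$
$$
\tau_1=1\{\pi_1\in S\}\,e_{\lambda^*}+\text{const},\qquad \tau_2=1\{\pi_3\in S\}\,e_{\lambda^*}+\text{const}.
$$
The constants, and all other entries of $T$, do not depend on $S$.

Pass from a context $S$ to $S\cup B$. This adds $\mathbf 1_B$ to $T$, adds $1$ to $x_1$, and adds $e_{\lambda^*}$ to both tags. It leaves $x_2$ unchanged, since $\pi_2\notin B$. Hence $T+x_1\mathbf 1_B$, $\lambda_1$, $\lambda_2$, $\hat x$ and $x_2$ are all unchanged. So (6) is unchanged and $B$ is silent. ∎

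If $\theta$ is regular and valid, Lemma 1 gives $\theta(\tilde K_\varepsilon)=0$ for $\varepsilon>0$. By (R1) and (R2),
$$
\theta(K^F)=0\quad\text{for all }\mu\text{ and all }F\text{ satisfying (4)}.\tag{7}
$$
By analyticity, it suffices here to have validity for $\varepsilon$ near $1$.

**Step 4: failure of (c).** For $0\le t\le1$, define $K^t$ from $K^*$ by letting $v$ add an independent bit $n$, with $P(n=0)=t$, to its record. Let $n_i$ be the copy arriving along $\rho_i$, and set
$$
P(Y=1\mid T)=g\big(T+\{x_1+(x_1+n_1)(1+n_2)\}\mathbf 1_B\big).
$$
These systems form a segment. At $t=1$, records containing a nonzero $n$ never occur, and on the other records the right-hand side is $g(T)$. So $K^1$ reduces to $K^*$.

For $t\le1/2$, take $\Lambda=\{00,01,10,11\}$ with probabilities $t,\ t,\ 1-2t,\ 0$. Define
$$
\nu(00,x)=x,\qquad \nu(01,x)=1+x,\qquad \nu(10,x)=\nu(11,x)=1,
$$
$$
F=\{x_1+\nu(\lambda_1,x_1)\}\{1+\nu(\lambda_2,x_2)\}.
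$$
Condition (4) holds. For labels $00$ and $01$ the first factor is constant, and for the other two labels the second factor is zero. Moreover, $P\{\nu(\lambda,x)=0\}=t$ for both values of $x$.

In every copy of $T_v$, replace the label $\lambda$ by $\nu(\lambda,x)$, where $x$ is the bit of that copy which arrived along $\sigma$. This map is onto, preserves zero records, and reduces $K^F$ to $K^t$.

By (7) and (R2), $\theta(K^t)=0$ on $[0,1/2]$. By (R1), it vanishes on $[0,1]$. Hence $\theta(K)=\theta(K^*)=\theta(K^1)=0$.

**Step 5: failure of (d).** Take a rewiring experiment with $M$ draws. Let $\mu$ be uniform on strings of length $\ell$. Put $F=x_2$ if $\lambda_1=\lambda_2$ and $F=x_1$ otherwise, so that (4) holds.

Run the experiment on $K^F$. Each copy of $T_v$ in an input of $Y$ is either the zero record or the result of a draw of $v$. With probability at least $1-M^22^{-\ell}$, the labels drawn are distinct and nonzero. On this event, $\lambda_1=\lambda_2$ forces the two copies to be identical, so that $x_1=x_2$. Thus $F=x_1$ in every draw of $Y$, and (5) equals $g(T)$.

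The outcome laws under $K^F$ and $K$ are therefore within $M^22^{-\ell}$ in total variation. The laws under $\tilde K_\varepsilon$ and $K^F$ are within $M\varepsilon$. For $\varepsilon>0$, the system $\tilde K_\varepsilon$ belongs to the null hypothesis. Letting $\ell\to\infty$ and $\varepsilon\to0$ shows that the power of any test at $K$ is at most its size. This completes the proof of Theorem 3. ∎
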